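\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\Roman*)}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Moduli of continuity for super-Brownian motion]{Exact moduli of continuity for super-Brownian motion in the Kantorovich--Rubinstein metric}
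\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For super-Brownian motion $X$ in $\R^d$ we find, in every dimension, the exact global modulus of continuity of the measure-valued path in the Kantorovich--Rubinstein norm. If $d\geq3$, then $\|X_{t+\ep}-X_t\|/(\sqrt\ep\log(1/\ep))$ converges almost surely to a positive constant times the total mass of $X_t$, locally uniformly in $t>0$. If $d\leq2$, the path has the same L\'evy modulus as its total mass. At a fixed time the increments obey the law of the iterated logarithm for $d=1$, and have exact order $\sqrt\ep\log\log(1/\ep)$ for $d=2$. As an application, the optimal matching cost of $n$ points sampled from $X_t$ is asymptotic to a multiple of $n^{-1/2}\log n$ for $d\geq3$, and has order $n^{-1/2}\log\log n$ in the plane.
\end{abstract}
\maketitle

\section{Introduction}
Super-Brownian motion is the measure-valued diffusion that describes a large population of Brownian particles undergoing critical branching. It also arises as the scaling limit of many critical lattice models. We refer to Perkins \cite{Pe} and Le Gall \cite{LG99} for accounts of the theory, and to Dawson and Perkins \cite{DP} for the genealogy of the process.

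The regularity in time of its support is well understood. Dawson et al.\ \cite{DIP} showed that the ancestral paths have the sharp modulus of continuity $2\sqrt{\ep\log(1/\ep)}$, and deduced a one-sided modulus for the support. Dawson and Vinogradov \cite{DV} treated stable branching, and Dhersin and Le Gall \cite{DL} proved an integral test at time $0$. These results bound how far the population can travel, but they give no information on how its mass is redistributed.

For the measures $X_t$ themselves, regularity has mostly been studied one test function at a time. If $f$ is smooth, then $X_t(f)$ is a semimartingale, and Schied \cite{Sc} obtained exponential moments for its H\"older norms of order less than $1/2$. The usual metric on the state space, which is the one used in \cite{Pe}, involves all bounded Lipschitz functions at once:
\[
\|\mu-\mu'\|=\sup\{\mu(f)-\mu'(f):\ |f|\leq1,\ \Lip f\leq1\}.
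\]
To our knowledge the analogue of L\'evy's theorem in this metric has not been determined, even up to constants when $d\geq2$.

The difficulty is the one met in optimal matching. Over a time $\ep$, branching replaces $X_t$ by a sample of about $1/\ep$ points from $X_t$. For $d\geq2$ the support of $X_t$ has dimension two, which is the critical dimension for the transport cost between a measure and a sample of size $n$. For two-dimensional sets the chaining argument of Dudley \cite{Du} gives the upper bound $n^{-1/2}\log n$, and Kloeckner \cite{Kl} showed that a bound of this kind is attained by a self-similar Cantor measure at its critical exponent. For the uniform law on a square, Ajtai et al.\ \cite{AKT} found the smaller order $n^{-1/2}\sqrt{\log n}$, and Armegioiu et al.\ \cite{AGGT} recently determined the exact asymptotics on the torus. By Talagrand \cite{Ta} this order is an upper bound for every law on the square; see also Bobkov and Ledoux \cite{BL}. The logarithmic correction therefore depends on the fine structure of the measure, and these results do not identify it for $X_t$.

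We determine the global modulus of continuity of $X$ in all dimensions. For $d\geq3$ it is $\sqrt\ep\log(1/\ep)$, and the normalized increments converge uniformly in time, so that there are no fast or slow times. For $d\leq2$ it is L\'evy's modulus, with an explicit constant. We also find the local modulus at a fixed time. In the plane its order is $\sqrt\ep\log\log(1/\ep)$, which corresponds to neither of the two matching rates above. This is the one case in which we obtain the order but not a limiting constant.

Two of our techniques are those by which moduli of supports are obtained in \cite{DIP} and, for $\Lambda$-Fleming--Viot processes, in Liu and Zhou \cite{LZ}: counting ancestors along a geometric sequence of ages, and passing from a time grid to all times in the manner of L\'evy. For $d\geq3$ the constant comes from subadditivity, a standard device in matching (see Barthe and Bordenave \cite{BB}), applied here to families instead of cubes. The corresponding lower bound holds because almost all of the mass lies in families that are well separated from the rest of the population.

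In the plane, the upper bound uses vector fields with prescribed divergence, as in Ambrosio et al.\ \cite{AST}. The lower bound uses a Lipschitz function built one scale at a time, as in \cite{AKT}. The usual construction spends a fixed allowance of gradient over all scales, and would give only $\sqrt{\ep\log\log(1/\ep)}$ here. The new step is to use the small spatial fluctuations of $X_t$ to steer the gradient back towards zero on most of the mass, so that the allowance can be spent repeatedly.

The paper is organized as follows. Section \ref{sec:sbm} recalls the cluster and spine decompositions of super-Brownian motion. Section \ref{sec:noise} introduces the transport norms and the sampling noise that approximates an increment of $X$. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\section{Super-Brownian motion and its genealogy}\label{sec:sbm}
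In this section we fix notation and recall standard facts from \cite{DP,LG99,Pe}.

Write $S(\mu)$ for the closed support of a measure $\mu$ and $B(z,r)$ for a closed ball. For $A\subset\R^d$, let $|A|$ be its Lebesgue measure, $A^r$ its closed $r$-neighborhood, and $\cN(A,r)$ the least number of balls of radius $r$ that cover it. The Brownian semigroup is $P_t$, with density $p_t$. Positive constants $c$ and $C$ may change from line to line.

\subsection{The process}
Under $\PP_\mu$, let $X$ be super-Brownian motion with branching rate one, started from a finite measure $\mu$. For bounded Borel $f$,
\begin{equation}\label{eq:green}
X_t(f)=\mu(P_tf)+\int_0^t\!\!\int P_{t-u}f(x)\,M(du,dx),
\end{equation}
where $M$ is an orthogonal martingale measure with intensity $X_u(dx)du$. In particular,
\begin{equation}\label{eq:mass}
X_t(1)=\mu(1)+\beta\Big(\int_0^tX_u(1)\,du\Big)
\end{equation}
for a linear Brownian motion $\beta$. The extinction time $\zeta$ and $m_*:=\sup_tX_t(1)$ are finite. For $\rho>0$, the process $(\rho^{-2}X_{\rho^2t}(\rho\,\cdot))_{t\geq0}$ is again a super-Brownian motion.

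\subsection{Cluster decomposition}
The canonical measures $\N_x$ satisfy $\N_x[X_t(f)]=P_tf(x)$ and
\begin{equation}\label{eq:canon}
\N_x(X_t(1)\in dm)=(2/t)^2e^{-2m/t}\,dm,\qquad m>0.
\end{equation}
Thus $\N_x(X_t\neq0)=2/t$. Let $\theta_s\mu$ be $s$ times the image of $\mu$ under $x\mapsto\sqrt s\,x$. If $F(0)=0$, then
\begin{equation}\label{eq:scale}
\N_0[F(X_s)]=s^{-1}\N_0[F(\theta_sX_1)].
\end{equation}

Let $\cF_u$ be the history up to time $u$, and let $0<s<t$. Under either $\PP_\mu$ or $\N_x$, we split $X_t$ according to the ancestors at time $t-s$. This gives a finite sum $X_t=\sum\cC$ of \emph{clusters of age $s$}. The position $z_\cC\in S(X_{t-s})$ of the ancestor of $\cC$ is its \emph{root}. Given $\cF_{t-s}$, the pairs $(z_\cC,\cC)$ form a Poisson process with intensity
\[
X_{t-s}(dz)\,\N_z(X_s\in\cdot\,,\ X_s\neq0).
\]
This statement and \eqref{eq:scale} also hold when each cluster is equipped with its genealogy. For $s'<s$, every cluster of age $s$ is a sum of clusters of age $s'$.

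\subsection{Spine decomposition}\label{sec:spine}
Weight $\PP_\mu$ by $X_t(1)/\mu(1)$, and tag an individual chosen from $X_t$. Under the resulting \emph{spine law}, the ancestral path $(w(u))_{u\leq t}$ of the tagged individual is a Brownian motion with initial law $\mu/\mu(1)$. The measure $X_t$ is the sum of an independent copy $X_t'$, having the original law, and of \emph{side clusters}. The ages of the side clusters form a Poisson process with intensity $2\,d\sigma/\sigma$ on $(0,t)$, independent of $w$. Given $w$ and the ages, the side clusters are independent, and the one of age $\sigma$ has law $\N_{w(t-\sigma)}(X_\sigma\in\cdot\mid X_\sigma\neq0)$.

The same description holds for $\N_x$, with $w(0)=x$ and $X'=0$. The cluster of age $s$ containing the tagged individual has root $z=w(t-s)$ and is the sum of the side clusters younger than $s$. Given $z$, its law is $\N_z[X_s(1);X_s\in\cdot\,]$.

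\section{Transport norms and the sampling noise}\label{sec:noise}
In this section we introduce the functionals to which the problem will be reduced.

\subsection{Transport norms}
For a finite signed measure $\nu$, $r>0$ and $z\in\R^d$, set
\begin{align*}
\|\nu\|_r&:=\sup\{\nu(f):\ \Lip f\leq1,\ |f|\leq r\},\\
[\nu]_z&:=\sup\{\nu(f):\ \Lip f\leq1,\ f(z)=0\}.
\end{align*}
The second quantity is used only for compactly supported $\nu$, and $\|\nu\|=\|\nu\|_1$. For probability measures on $B(0,\rho)$, the Wasserstein distance $W_1(\mu,\mu')$ equals $\|\mu-\mu'\|_\rho$. If $\nu$ is carried by $B(z,\rho)$, then
\begin{equation}\label{eq:compare}
\|\nu\|_r\leq r|\nu(1)|+[\nu]_z,\qquad [\nu]_z\leq(1+\rho)\|\nu\|.
\end{equation}
If $\nu=\sum_k\nu_k$ and $z_k\in\R^d$, then $\nu(f)=\sum_k\nu_k(1)f(z_k)+\sum_k\nu_k(f-f(z_k))$. Hence
\begin{equation}\label{eq:split}
\Big|\,\|\nu\|-\Big\|\sum_k\nu_k(1)\delta_{z_k}\Big\|\,\Big|\leq\sum_k[\nu_k]_{z_k},
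\end{equation}
and the same inequality holds with $[\,\cdot\,]_0$ in place of $\|\cdot\|$.

\subsection{The sampling noise}
Let $\pi$ be either $4e^{-2m}dm$ on $(0,\infty)$ or $\delta_1$. Both measures have first and second moments equal to one. The first choice describes branching, and the second is needed only for Corollary \ref{co:match}. Given a finite measure $\mu$ and $\ep>0$, take a Poisson process $\{(x_i,m_i)\}$ with intensity $\ep^{-1}\mu\otimes\pi$, and put
\[
\nu^\mu:=\ep\sum_im_i\delta_{x_i}-\mu .
\]
We write $\bP$ and $\bE$ for probability and expectation over such auxiliary variables, with $X$ held fixed. Define
\[
\Phi_r(\mu,\ep):=\bE\|\nu^\mu\|_r,\qquad\Phi:=\Phi_1,\qquad\Psi_z(\mu,\ep):=\bE[\nu^\mu]_z .
\]

The variable $\nu^\mu(f)$ is centered with variance $\ep\mu(f^2)$. The noise of a sum of measures is the sum of their independent noises, so that $|\Phi_r(\mu+\mu',\ep)-\Phi_r(\mu,\ep)|\leq\Phi_r(\mu',\ep)$. By scaling,
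\begin{equation}\label{eq:psiscale}
\Psi_0(\theta_s\mu,\ep)=s^{3/2}\Psi_0(\mu,\ep/s).
\end{equation}
As a process indexed by $1/\ep$, the measure $\nu^\mu/\ep$ can be realized with centered independent increments. Hence $\Phi(\mu,\ep)/\ep$ is nonincreasing in $\ep$.

We need two facts about the total mass of the noise. Comparing its second and fourth moments gives
\begin{equation}\label{eq:khin}
\bE|\nu^\mu(1)|\geq c\sqrt{\ep\mu(1)}\qquad\text{if }\mu(1)\geq\ep.
\end{equation}
Also, for every $\mu$ there is a coupling with a standard normal variable $G$ such that
\begin{equation}\label{eq:rio}
\bE\big(\nu^\mu(1)-\sqrt{\ep\mu(1)}\,G\big)^2\leq C\ep^2 .
\end{equation}
This is trivial if $\mu(1)\leq\ep$. Otherwise $\nu^\mu(1)/\ep$ is a sum of $\lceil\mu(1)/\ep\rceil$ centered i.i.d.\ variables with variance in $[1/2,1]$ and bounded fourth moment. By Rio \cite{Rio}, the quadratic Wasserstein distance between such a sum and the centered normal law of the same variance is bounded, uniformly in the number of terms.

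\section{Main results}\label{sec:main}
The initial state $X_0$ is an arbitrary finite measure on $\R^d$. For small $\ep>0$ put
\begin{align*}
h(\ep)&=\sqrt{2\ep\log(1/\ep)},& h_1(\ep)&=\sqrt{2\ep\log\log(1/\ep)},\\
h_2(\ep)&=\sqrt\ep\,\log\log(1/\ep),& h_3(\ep)&=\sqrt\ep\,\log(1/\ep).
\end{align*}
The first two theorems give the global modulus of continuity. All proofs are in Section \ref{sec:proofs}.

\begin{theorem}\label{th:high}
Let $d\geq3$. There is a constant $c_d\in(0,\infty)$, depending only on $d$, such that for $0<a<T$, almost surely,
\[
\lim_{\ep\to0+}\ \sup_{a\leq t\leq T}\left|\frac{\|X_{t+\ep}-X_t\|}{h_3(\ep)}-c_dX_t(1)\right|=0 .
\]
\end{theorem}

\begin{theorem}\label{th:low}
Let $d\leq2$. For $0<a<T$, almost surely,
\[
\limsup_{\ep\to0+}\ \sup_{a\leq t\leq T}\frac{\|X_{t+\ep}-X_t\|}{h(\ep)}=\max_{a\leq t\leq T}\sqrt{X_t(1)} .
\]
\end{theorem}

For $d\geq3$, Theorem \ref{th:high} also gives the local modulus. In lower dimensions the local modulus is smaller than the global one.

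\begin{theorem}\label{th:local}
Fix $t>0$.
\begin{enumerate}
\item If $d=1$, then almost surely
\[
\limsup_{\ep\to0+}\frac{\|X_{t+\ep}-X_t\|}{h_1(\ep)}=\sqrt{X_t(1)} .
\]
\item If $d=2$, there are universal constants $0<c<C<\infty$ such that almost surely
\[
cX_t(1)\leq\liminf_{\ep\to0+}\frac{\|X_{t+\ep}-X_t\|}{h_2(\ep)}\leq\limsup_{\ep\to0+}\frac{\|X_{t+\ep}-X_t\|}{h_2(\ep)}\leq CX_t(1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $c_d$ is the subadditive limit \eqref{eq:cd}, for which we have no closed form. We do not know whether the ratio in Theorem \ref{th:local} (II) converges.
\end{remark}

For $t<\zeta$ write $\hat X_t=X_t/X_t(1)$. When $d\geq3$, this probability-valued path moves at a deterministic speed in the gauge $h_3$.

\begin{corollary}\label{co:wass}
Let $d\geq3$. Almost surely, $W_1(\hat X_{t+\ep},\hat X_t)/h_3(\ep)\to c_d$ as $\ep\to0+$, uniformly for $t$ in compact subsets of $(0,\zeta)$.
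\end{corollary}

The last result gives the matching cost for samples from $X_t$.

\begin{corollary}\label{co:match}
Fix $t>0$. On $\{t<\zeta\}$, let $\omega_n$ be the conditional mean, given $X$, of the $W_1$ distance between $\hat X_t$ and the empirical measure of $n$ independent points with law $\hat X_t$. The following hold almost surely on this event.
\begin{enumerate}
\item If $d\geq3$, then $\omega_n\sim c_d\sqrt{X_t(1)}\;n^{-1/2}\log n$.
\item If $d=2$, then $c\sqrt{X_t(1)}\leq\omega_n\sqrt n/\log\log n\leq C\sqrt{X_t(1)}$ for all large $n$, with universal constants $c,C>0$.
\end{enumerate}
\end{corollary}

\section{Estimates and proofs}\label{sec:proofs}
We first collect the results we quote, bound the covering numbers of the support, and compare the increments of $X$ with $\Phi(X_t,\ep)$. We then find the asymptotics of $\Phi(X_t,\ep)$, separately for $d\geq3$ and $d\leq2$. The theorems and their corollaries are deduced at the end.

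\subsection{Results quoted from the literature}
Let $R:=\sup\{|y|:y\in S(X_u),\ 0<u\leq1\}$.

\begin{lemma}\label{le:known}\leavevmode
\begin{enumerate}
\item\label{k:radius} For $\lambda\geq3$ we have $\N_0(R>\lambda)\leq Ce^{-\lambda^2/4}$.
\item\label{k:modulus} Almost surely there is $\delta>0$ such that $S(X_t)\subset S(X_u)^{2h(t-u)}$ whenever $0<t-u<\delta$.
\item\label{k:hit} If $d=2$, then $\N_0\big[|S(X_1)^r|\big]\leq C/\log(1/r)$ for $r\leq1/8$.
\item\label{k:density} If $d=2$ and $a>0$, then almost surely $r^{-3/2}X_u(B(x,r))$ is bounded over $u\geq a$, $x\in\R^2$ and $r>0$.
\end{enumerate}
\end{lemma}

Parts \ref{k:radius} and \ref{k:modulus} follow from \cite[Theorems 3.3 and 1.1]{DIP}. Part \ref{k:hit} is the hitting estimate of Le Gall \cite{LG94}; take Lebesgue measure in Kallenberg \cite[Lemma 4.2 (ii)]{Ka}. Part \ref{k:density} is a weak form of the uniform density bound of Barlow et al.\ \cite{BEP}; see \cite[Section III.3]{Pe}.

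We also use two standard Poisson inequalities, and recall their proof.

\begin{lemma}\label{le:poisson}
Let $\Pi$ be a Poisson process with finite intensity measure $n$. Suppose that $|F(\Pi+\delta_x)-F(\Pi)|\leq w(x)$ for all configurations, where $\int w^2dn<\infty$. Then for $\lambda\in\R$ and $p\geq2$,
\begin{align}
\log\EE e^{\lambda(F-\EE F)}&\leq\int\big(e^{|\lambda|w}-1-|\lambda|w\big)\,dn,\label{eq:exp}\\
\EE|F-\EE F|^p&\leq C_p\Big(\int w^2dn\Big)^{p/2}+C_p\int w^pdn.\label{eq:ros}
\end{align}
\end{lemma}
\begin{proof}
Give the points independent uniform marks in $[0,1]$, and reveal them in the order of their marks. By the Clark--Ocone formula (see Wu \cite{Wu}), $F-\EE F$ is the compensated Poisson integral of the predictable projection of $F(\Pi+\delta_x)-F(\Pi)$. This integrand is bounded by $w(x)$. The associated exponential supermartingale gives \eqref{eq:exp}, and the Burkholder--Rosenthal inequality gives \eqref{eq:ros}.
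\end{proof}

\subsection{Some estimates on ancestors and covering numbers}
Let $L_s$ be the number of clusters of age $s$ in $X_1$.

\begin{lemma}\label{le:cover}
For integers $p\geq1$, $s\leq1/2$ and $0<r\leq\sqrt u$,
\[
\N_0[(sL_s)^p]\leq C_p,\qquad\N_0\big[\big(r^2\cN(S(X_u),r)\big)^p\big]\leq C_pu^{p-1}.
\]
If $d=2$ and $r\leq\sqrt u/8$, then $\N_0[r^2\cN(S(X_u),r)]\leq C/\log(\sqrt u/r)$.
\end{lemma}
\begin{proof}
By \eqref{eq:scale} and monotonicity we may take $u=1$ and $s=r^2\leq1/2$. Let $rR_\cC$ be the radius of a cluster $\cC$ of age $s$ about its root. Both $L_s$ and $\cN(S(X_1),r)$ are at most $Z=C\sum_\cC(1+R_\cC)^d$. Given $\cF_{1-s}$, this is a compound Poisson variable of rate $2X_{1-s}(1)/s$. Its jump law does not depend on $s$, and has all moments by Lemma \ref{le:known} \ref{k:radius}. Hence the conditional $p$-th moment of $sZ$ is at most $C_p\sum_{q=1}^pX_{1-s}(1)^q$, and \eqref{eq:canon} gives the first two bounds. The third follows from Lemma \ref{le:known} \ref{k:hit} and the inequality $r^d\cN(A,r)\leq C|A^r|$.
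\end{proof}

\begin{lemma}\label{le:ucover}
For $0<a<T$, almost surely,
\[
\Xi_{a,T}:=\sup_{a\leq t\leq T}\ \sup_{r\leq1}\ r^2\cN(S(X_t),r)<\infty .
\]
If $d=2$, there is a universal $C$ such that almost surely, uniformly in $t\in[a,T]$,
\begin{equation}\label{eq:area}
r^2\log(1/r)\,\cN(S(X_t),r)\leq CX_t(1)+o(1)\qquad\text{as }r\to0+.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to consider $r=2^{-j}$ with $j$ large. For $u\in8^{-j}\mathbb Z\cap[a/2,T]$, let $F_u=\sum_\cC r^2\cN(S(\cC),r)$, summed over the clusters of age $r$ in $X_u$. By Lemma \ref{le:cover}, $\EE[F_u\mid\cF_{u-r}]$ is at most $CX_{u-r}(1)$, and at most $CX_{u-r}(1)/j$ if $d=2$.

On $\{X_{u-r}(1)\leq m\}$, Lemma \ref{le:cover} and \eqref{eq:ros} bound the conditional eighth central moment of $F_u$ by $C_mr^4$. A deviation larger than $j^{-2}$ thus has conditional probability at most $C_mj^{16}16^{-j}$. This is summable over the $O(8^j)$ values of $u$ and over $j$. Since $m_*<\infty$, almost surely only finitely many such deviations occur.

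For $t\in[a,T]$, let $u$ be the last grid point not exceeding $t$. Lemma \ref{le:known} \ref{k:modulus} gives $S(X_t)\subset S(X_u)^r$ for large $j$, so $r^2\cN(S(X_t),r)\leq CF_u$. The claims follow from the uniform continuity of the total mass.
\end{proof}

Covering numbers enter through the usual dyadic chaining bound.

\begin{lemma}\label{le:chain}
Let $\nu$ be a random signed measure carried by a fixed compact set $A$. Suppose that $\bE\,\nu(Q)^2\leq v(Q)$ for all dyadic cubes $Q$, where $v$ is a finite measure. Then for integers $J\geq0$,
\[
\bE\|\nu\|\leq C\sum_{j=0}^J\big(4^{-j}\cN(A,2^{-j})\,v(1)\big)^{1/2}+C2^{-J}\,\bE|\nu|(1).
\]
\end{lemma}
\begin{proof}
Let $|f|\leq1$ and $\Lip f\leq1$. On each dyadic cube of side $2^{-j}$, let $f_j$ equal the value of $f$ at the center. Then $|f_0|\leq1$, $|f_j-f_{j-1}|\leq C2^{-j}$ and $|f-f_J|\leq C2^{-J}$. At most $C\cN(A,2^{-j})$ cubes of side $2^{-j}$ meet $A$. By the Cauchy--Schwarz inequality, the sum of $\bE|\nu(Q)|$ over them is at most $C(\cN(A,2^{-j})v(1))^{1/2}$. Summing over $j$ gives the result.
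\end{proof}

\subsection{Comparison of the increments with the sampling noise}
In this subsection $\pi(dm)=4e^{-2m}dm$.

\begin{proposition}\label{pr:reduce}
Let $t\geq0$ and $\ep,y>0$, and put
\[
\mathcal E=\sqrt{2\ep yX_t(1)}+\ep y+4m_*\sqrt{d\ep}.
\]
With probability at least $1-2e^{-y}$,
\[
\Phi(X_t,\ep)-\mathcal E\leq\|X_{t+\ep}-X_t\|\leq\sup_{u\leq\ep}\|X_{t+u}-X_t\|\leq\Phi(X_t,\ep)+\mathcal E .
\]
\end{proposition}
\begin{proof}
By the Markov property we may take $t=0$ and $X_0=\mu$. For $u\leq\ep$ set $U_u(f)=X_u(P_{\ep-u}f)-\mu(P_\ep f)$. Each $U_u(f)$ is a martingale, so $\|U_u\|$ is a submartingale. Since $|P_uf-f|\leq\sqrt{du}\,\Lip f$,
\begin{equation}\label{eq:U}
\big|\,\|U_u\|-\|X_u-\mu\|\,\big|\leq2m_*\sqrt{d\ep}.
\end{equation}

Let $Y=\sum_\cC\cC(1)\delta_{z_\cC}$, summed over the clusters of $X_\ep$ rooted at time $0$. By \eqref{eq:canon}, $Y-\mu$ has the law of $\nu^\mu$. Moreover,
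\[
\EE\|X_\ep-Y\|\leq\EE\sum_\cC\int|x-z_\cC|\,\cC(dx)\leq\mu(1)\sqrt{d\ep}.
\]
Thus $F=\|U_\ep\|$ satisfies $|\EE F-\Phi(\mu,\ep)|\leq2\mu(1)\sqrt{d\ep}$.

Adding a cluster changes $F$ by at most its mass. For $|\lambda|<2/\ep$, \eqref{eq:exp} and \eqref{eq:canon} therefore give
\[
\log\EE e^{\lambda(F-\EE F)}\leq\frac{\ep\mu(1)\lambda^2}{2(1-\ep|\lambda|/2)} .
\]
Put $x=\sqrt{2\ep y\mu(1)}+\ep y/2$. Optimizing in $\lambda$ gives $\PP(F<\EE F-x)\leq e^{-y}$. With Doob's inequality for $e^{\lambda\|U_u\|}$, it also gives $\PP(\sup_u\|U_u\|>\EE F+x)\leq e^{-y}$. Now use \eqref{eq:U}.
\end{proof}

\subsection{Asymptotics of the sampling cost for $d\geq3$}
Throughout this subsection $d\geq3$, and $\pi$ is either of the two choices.

\subsubsection{Isolated clusters}
Let $K\geq16$. For a cluster $\cC$ of $X_t$ with age $s$ and root $z$, put
\[
r=r_\cC=K^{1/4}\sqrt s,\qquad\tau_\cC(x)=\min\{r,(3r-|x-z|)_+\}.
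\]
We call $\cC$ \emph{isolated} if
\begin{equation}\label{eq:iso}
S(\cC)\subset B(z,r),\qquad s/K\leq\cC(1)\leq Ks,\qquad S(X_t-\cC)\cap B(z,7r)=\emptyset .
\end{equation}

Let $\cC$ and $\cC'$ be isolated, with roots $z,z'$ and radii $r\geq r'$. If $\cC'$ is not part of $\cC$, then $|z-z'|>7r-r'\geq3r+3r'$, so $\tau_\cC$ and $\tau_{\cC'}$ have disjoint supports. If $\cC'$ is part of $\cC$ and $r'\leq r/4$, then $\tau_{\cC'}$ is supported in $B(z,r+4r')\subset B(z,2r)$, where $\tau_\cC$ is constant. In both cases $\nabla\tau_\cC$ and $\nabla\tau_{\cC'}$ are nonzero on disjoint sets.

\begin{lemma}\label{le:iso}\leavevmode
\begin{enumerate}
\item\label{i:one} If $K$ is large and $s\leq1/K$, the total mass of the isolated clusters of age $s$ in $X_1$ has $\N_0$-integral at least $K^{-2}/2$.
\item\label{i:many} For $\delta>0$ there are $K$ and $k$ with the following property. Let $H\leq1/2$, and let $I$ be the mass of $X_H$ that belongs to some isolated cluster with age in $\{H^4K^{-l}:1\leq l\leq k\}$. Then for all $\mu$,
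\[
\EE_\mu I\geq\mu(1)\big(1-\delta-C\mu(1)\sqrt H\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Work under the spine law of Section \ref{sec:spine}, at time $t=1$ for \ref{i:one} and $t=H$ for \ref{i:many}. Let $E_s$ be the event that no side cluster has age in $(s,Ks]$. It has probability $K^{-2}$. We estimate the probability, given $E_s$, that the cluster of age $s$ containing the tagged individual is not isolated.

By scaling, one of the first two conditions in \eqref{eq:iso} fails with probability
\[
\N_0\big[X_1(1);\ S(X_1)\not\subset B(0,K^{1/4})\text{ or }X_1(1)\notin[1/K,K]\big],
\]
which tends to $0$ as $K\to\infty$.

For a side cluster of age $\sigma>Ks$, the vector from its root to $z=w(t-s)$ has density $p_{\sigma-s}\leq C\sigma^{-d/2}$, and is independent of the shape of that cluster. Lemma \ref{le:cover} gives $\N_0[|S(X_\sigma)^{7r}|]\leq Cr^{d-2}$. So the mean number of these side clusters that meet $B(z,7r)$ is at most
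\begin{equation}\label{eq:old}
C\int_{Ks}^\infty\sigma^{-d/2}r^{d-2}\,d\sigma\leq CK^{-(d-2)/4}.
\end{equation}
This proves \ref{i:one}.

For \ref{i:many}, put $s_l=H^4K^{-l}$. The events $E_{s_l}$ are independent, so none of them occurs with probability $(1-K^{-2})^k$. Condition on $l$ being the least index for which $E_{s_l}$ occurs. This does not affect the spine or the side clusters younger than $s_l$. It multiplies the mean measure of the older ages by at most $(1-K^{-2})^{-1}\leq2$. The two estimates above therefore remain valid, with \eqref{eq:old} doubled.

Finally, $z$ is independent of $X'_H$ and has density at most $CH^{-d/2}$. As $r\leq H^2$, the support of $X'_H$ meets $B(z,7r)$ with probability at most $C\mu(1)H^{-d/2}r^{d-2}\leq C\mu(1)\sqrt H$. Choose first $K$ and then $k$ large.
\end{proof}

\subsubsection{The cost of a single cluster}
\begin{proposition}\label{pr:single}
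For $p\geq1$ and $\ep\leq1/2$ we have $\N_0[\Psi_0(X_1,\ep)^p]\leq C_ph_3(\ep)^p$. There is $c_d\in(0,\infty)$, the same for both choices of $\pi$, such that
\begin{equation}\label{eq:single}
\Psi_0(X_1,\ep)/h_3(\ep)\to c_dX_1(1)\quad\text{in }L^1(\N_0)\text{ as }\ep\to0+.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: moment bounds.} By \eqref{eq:compare}, $\Psi_0(X_1,\ep)\leq(1+R)\Phi(X_1,\ep)$. Apply Lemma \ref{le:chain} with $v=\ep X_1$ and $2^{-J}\leq\sqrt\ep<2^{1-J}$, noting that $\bE|\nu^{X_1}|(1)\leq2X_1(1)$. Under the finite measure $\N_0(\,\cdot\,;X_1\neq0)$, the variables $R$, $X_1(1)$ and $4^{-j}\cN(S(X_1),2^{-j})$ have moments of all orders, bounded in $j$. H\"older's and Minkowski's inequalities give the first claim.

For $s\in\{2^{-n}:n\geq1\}$, attach independent standard normal variables $G_\cC$ to the clusters of age $s$ in $X_1$, and set
\[
\xi_s=\sum_\cC\sqrt{\cC(1)}\,G_\cC\,\delta_{z_\cC},\qquad\Gamma_s=\bE[\xi_s]_0,\qquad\gamma(s)=\N_0[\Gamma_s].
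\]
The same argument applies to $\xi_s$, with $A=S(X_{1-s})$, $v(1)=X_1(1)$, $2^{-J}\asymp\sqrt s$ and $\bE|\xi_s|(1)\leq(L_sX_1(1))^{1/2}$. It gives
\begin{equation}\label{eq:G2}
\N_0[\Gamma_s^2]\leq C\log^2(1/s).
\end{equation}

\emph{Step 2: subadditivity.} Let $s<H$ both be negative powers of $2$. Split $\xi_s$ according to the clusters of age $H$. The total weights of the parts are independent centered normal variables, whose variances are the masses of these clusters. Hence \eqref{eq:split} gives
\begin{equation}\label{eq:sub}
\Gamma_s\leq\Gamma_H+Z,\qquad Z=\sum_{\cC\text{ of age }H}\Gamma_s(\cC),
\end{equation}
where $\Gamma_s(\cC)$ is defined like $\Gamma_s$, within $\cC$ and with base point $z_\cC$. Under $\theta_H$, distances and Gaussian weights are both multiplied by $\sqrt H$. By \eqref{eq:scale}, the mean and variance of $Z$ given $\cF_{1-H}$ are therefore
\begin{equation}\label{eq:meanvar}
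X_{1-H}(1)\,\gamma(s/H)\qquad\text{and}\qquad X_{1-H}(1)\,H\,\N_0[\Gamma_{s/H}^2].
\end{equation}
Thus $\gamma(s)\leq\gamma(H)+\gamma(s/H)$, and Fekete's lemma gives the finite limit
\begin{equation}\label{eq:cd}
c_d:=\lim_{n\to\infty}\frac{\gamma(2^{-n})}{n\log2}=\inf_{n\geq1}\frac{\gamma(2^{-n})}{n\log2}.
\end{equation}

\emph{Step 3: convergence of $\Gamma_s$.} We have $\N_0[X_{1-H}(1)^{1/2}]\leq2$, and hence also $\N_0|X_1(1)-X_{1-H}(1)|\leq2\sqrt H$. Together with \eqref{eq:G2}--\eqref{eq:cd}, this gives
\[
\limsup_{s\to0}\N_0\Big[\Big(\frac{\Gamma_s}{\log(1/s)}-c_dX_1(1)\Big)_+\Big]\leq C\sqrt H .
\]
Since $H$ is arbitrary, the left side is zero. The integral without the positive part tends to zero by \eqref{eq:cd}. So $\Gamma_s/\log(1/s)\to c_dX_1(1)$ in $L^1(\N_0)$.

\emph{Step 4: return to the sampling noise.} Choose $s=2^{-n}\asymp\ep\log(1/\ep)$, and write $\nu^{X_1}=\sum\nu^\cC$ over the clusters of age $s$. Use the coupling \eqref{eq:rio} independently for each cluster. The errors $e_\cC=\nu^\cC(1)-\sqrt{\ep\cC(1)}G_\cC$ are independent and centered, with variance at most $C\ep^2$. By \eqref{eq:split},
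\[
|\Psi_0(X_1,\ep)-\sqrt\ep\,\Gamma_s|\leq2\sum_\cC\int|x-z_\cC|\,\cC(dx)+\bE\Big[\sum_\cC e_\cC\delta_{z_\cC}\Big]_0 .
\]
The first term has $\N_0$-integral at most $2\sqrt{ds}$. For the second, argue as in Step 1, with $v(1)=C\ep^2L_s$ and mean total variation at most $C\ep L_s$. Its integral is at most $C\ep s^{-1/2}\log(1/s)$. Both bounds are $O(h(\ep))=o(h_3(\ep))$, which proves \eqref{eq:single}.

\emph{Step 5: positivity.} Fix $K$ as in Lemma \ref{le:iso} \ref{i:one}, and write $\nu=\nu^{X_1}$. Let
\[
f=\sum_\cC\sgn(\nu(\tau_\cC))\,\tau_\cC,
\]
summed over the isolated clusters of ages $K^{-l}\geq K\ep$, $l\geq1$. Radii at consecutive ages have ratio at most $1/4$. By the remarks after \eqref{eq:iso}, $\Lip f\leq1$ and $|f|\leq\frac43K^{-1/4}\leq1$. For each of these clusters $\nu(\tau_\cC)=r_\cC\,\nu^\cC(1)$, and \eqref{eq:khin} and \eqref{eq:iso} give
\[
\bE|\nu(\tau_\cC)|\geq c\,r_\cC\sqrt{\ep\cC(1)}\geq cK^{-1/4}\sqrt\ep\,\cC(1).
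\]
By Lemma \ref{le:iso} \ref{i:one}, each age contributes at least $c_K\sqrt\ep$ to $\N_0[\bE\nu(f)]$. The number of ages is of order $\log(1/\ep)$. Since $\Psi_0(X_1,\ep)\geq\bE\nu(f)-\sqrt{\ep X_1(1)}$, we conclude that $c_d>0$.
\end{proof}

\subsubsection{Upper and lower bounds uniform in time}
\begin{proposition}\label{pr:high}
Let $D_n\subset[a,T]\times[2^{-n},2^{-n/2}]$ be deterministic sets with at most $8^n$ elements, where $a>0$. Almost surely,
\[
\max_{(t,\ep)\in D_n}\big|\Phi(X_t,\ep)/h_3(\ep)-c_dX_t(1)\big|\to0 .
\]
\end{proposition}
\begin{proof}
Fix $\kappa\in(0,1/5)$ and put $H=\ep^\kappa$. With a constant $C_0\geq1$ to be chosen, define for the clusters of age $H$ in $X_t$
\[
w(\cC)=C_0\sqrt{H\ep\,\cC(1)}+\Psi_{z_\cC}(\cC,\ep),\qquad F_1=\sum_\cC w(\cC),\qquad F_2=\Phi_{\sqrt H}(X_t,\ep).
\]
By \eqref{eq:compare}, adding a cluster $\cC$ changes $F_1$ and $F_2$ by at most $w(\cC)$. By \eqref{eq:scale}, \eqref{eq:psiscale} and Proposition \ref{pr:single},
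\begin{equation}\label{eq:w}
\begin{split}
\N_0[w(X_H)]&=\big((1-\kappa)c_d+o(1)\big)h_3(\ep),\\
\N_0[w(X_H)^p]&\leq C_pH^{p-1}h_3(\ep)^p .
\end{split}
\end{equation}
On $\{X_{t-H}(1)\leq m\}$, \eqref{eq:ros} bounds the conditional $p$-th central moment of $F_i$ by $C_{p,m}H^{p/2}h_3(\ep)^p$. For $p\geq16/\kappa$ we have $H^{p/2}\leq16^{-n}$. By the Borel--Cantelli lemma, almost surely for large $n$,
\begin{equation}\label{eq:conc}
\big|F_i-\EE[F_i\mid\cF_{t-H}]\big|\leq\kappa h_3(\ep),\qquad(t,\ep)\in D_n,\quad i=1,2 .
\end{equation}

\emph{Upper bound.} Apply \eqref{eq:split} to $\nu^{X_t}=\sum\nu^\cC$. Bound $\sum\nu^\cC(1)\delta_{z_\cC}$ by Lemma \ref{le:chain}, with $A=S(X_{t-H})$, $v(1)=\ep X_t(1)$ and $2^{-J}\leq\sqrt H<2^{1-J}$. If $C_0$ is large enough, the last term of that lemma is absorbed by $F_1$, and
\[
\Phi(X_t,\ep)\leq F_1+C\big(2+\kappa\log(1/\ep)\big)\big(\ep\,m_*\,\Xi_{a/2,T}\big)^{1/2}.
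\]
By \eqref{eq:w}, \eqref{eq:conc} and the continuity of the total mass, we have uniformly on $D_n$
\[
\Phi(X_t,\ep)/h_3(\ep)\leq c_dX_t(1)+\kappa+C\kappa(m_*\Xi_{a/2,T})^{1/2}+o(1).
\]

\emph{Lower bound.} Take $K$ and $k$ from Lemma \ref{le:iso} \ref{i:many} with $\delta=\kappa$, and put $s_l=H^4K^{-l}$. Among the isolated clusters of $X_t$ with ages $s_1,\dots,s_k$, let $\mathcal I$ consist of those that are not part of an older one. The functions $\tau_\cC$, $\cC\in\mathcal I$, have disjoint supports.

Suppose that $\Lip f_\cC\leq1$ and $f_\cC(z_\cC)=0$. The truncation $(-\tau_\cC)\vee(f_\cC\wedge\tau_\cC)$ equals $f_\cC$ on $S(\cC)$ and vanishes on $S(X_t-\cC)$. The sum of these truncations over $\mathcal I$ is $1$-Lipschitz and bounded by $\sqrt H$. Therefore
\[
F_2\geq\sum_{\cC\in\mathcal I}\Psi_{z_\cC}(\cC,\ep).
\]

For each $l\leq k$, scaling and \eqref{eq:single} give
\[
\EE\Big[\sum_{\cC\text{ of age }s_l}\big|\Psi_{z_\cC}(\cC,\ep)-c_d\,\cC(1)\sqrt\ep\log(s_l/\ep)\big|\ \Big|\ \cF_{t-H}\Big]=X_{t-H}(1)\,o(h_3(\ep)).
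\]
This sum runs over all clusters of age $s_l$, so it also controls those selected in $\mathcal I$. For small $\ep$ we have $\log(s_l/\ep)\geq(1-5\kappa)\log(1/\ep)$. Lemma \ref{le:iso} \ref{i:many}, with $\mu=X_{t-H}$, now yields
\[
\EE[F_2\mid\cF_{t-H}]/h_3(\ep)\geq(1-5\kappa)(1-\kappa)c_dX_{t-H}(1)-o(1)
\]
uniformly on $D_n$. Since $\Phi(X_t,\ep)\geq F_2$, we may use \eqref{eq:conc} again. Letting $\kappa\to0$ along a sequence in both bounds proves the proposition.
\end{proof}

\subsection{Asymptotics of the sampling cost for $d\leq2$}
Here too $\pi$ is either of the two choices.

\subsubsection{Upper bounds}
\begin{proposition}\label{pr:upper}
Let $0<a<T$. Almost surely, uniformly in $t\in[a,T]$ as $\ep\to0+$, we have $\Phi(X_t,\ep)=O(\sqrt\ep)$ if $d=1$, and
\[
\Phi(X_t,\ep)\leq\big(CX_t(1)+o(1)\big)h_2(\ep)
\]
if $d=2$, where $C$ is universal.
\end{proposition}
\begin{proof}
If $d=1$, then $\cN(S(X_t),2^{-j})\leq2^j\,\Xi_{a,T}$, and we let $J\to\infty$ in Lemma \ref{le:chain}.

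Let $d=2$, $\nu=\nu^{X_t}$ and $S=S(X_t)$. Let $\varphi_r$ be the uniform probability density on $B(0,r)$. For $r'<r$, the vector field
\[
k(z)=\frac{z}{2\pi|z|^2}\Big(\frac{|z|^2}{r'^2}\wedge1-\frac{|z|^2}{r^2}\wedge1\Big)
\]
vanishes outside $B(0,r)$, has divergence $\varphi_{r'}-\varphi_r$, and satisfies $\int|k|^2\leq1+\log(r/r')$. The field $\nu*k$ vanishes outside $S^r$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:block}
\bE\|\nu*\varphi_{r'}-\nu*\varphi_r\|\leq\bE\int|\nu*k|\leq\Big(|S^r|\,\ep X_t(1)\big(1+\log(r/r')\big)\Big)^{1/2}.
\end{equation}

Take $r_j=2^{-2^j}$, and stop at the first $J$ with $r_J\leq\sqrt\ep$. Then $J\leq C\log\log(1/\ep)$. By \eqref{eq:area}, the bound \eqref{eq:block} for $(r,r')=(r_j,r_{j+1})$ is at most $(CX_t(1)+o(1))\sqrt\ep$ as $j\to\infty$. The two end terms are $O(\sqrt\ep)$, because
\[
\bE\|\nu*\varphi_{r_0}\|\leq C\big(|S^{r_0}|\,\ep X_t(1)\big)^{1/2},\qquad\bE\|\nu-\nu*\varphi_{r_J}\|\leq2r_JX_t(1).
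\]
Summing over $j<J$ gives the result.
\end{proof}

\subsubsection{Construction of a Lipschitz function in the plane}
Let $\cT_n$, $n\geq1$, be nested tilings of $\R^2$ by equilateral triangles of side $\ell=6^{-n}$. Each $\Delta\in\cT_n$ has $36$ children in $\cT_{n+1}$. It also splits into four triangles of side $\ell/2$, and the center of each of these is surrounded by a hexagon of six children. The four hexagons have disjoint interiors.

For $1\leq j\leq4$, let $\psi_j$ be the continuous function that vanishes outside the $j$-th hexagon, is positive inside it, and is affine with $|\nabla\psi_j|=1$ on each of its six children. Its six gradients are the vertices of a regular hexagon, and $0\leq\psi_j\leq\ell$. Let $\mathcal V_\Delta$ be the span of $\psi_1,\dots,\psi_4$.

Let $\mu$ be a finite measure that charges no edge of any $\cT_n$, and write $b(g)=\int\nabla g\,d\mu\in\R^2$. Given $\kappa\in(0,1)$ and $\Lambda\geq1$, call $\Delta$ \emph{good} if the following two conditions hold.
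\begin{itemize}
\item[(G1)] $\mu(\Delta)\geq\Lambda|\Delta|$, and $\mu(\psi_j)\geq\kappa\ell\mu(\Delta)$ for $1\leq j\leq4$.
\item[(G2)] There are $g_1,g_2\in\mathcal V_\Delta$ with $|\nabla g_j|\leq1$ and $\mu(g_j)=0$ such that, for every unit vector $e$,
\[
\max_{j=1,2}|e\cdot b(g_j)|\geq\kappa\sqrt{\mu(\Delta)|\Delta|}.
\]
\end{itemize}
Condition (G2) asks that $\mu$ be slightly nonuniform in every direction. It fails for Lebesgue measure, for which $b=0$.

\begin{lemma}\label{le:lip}
For every $\kappa\in(0,1)$ there are $\Lambda\geq1$ and $c>0$ such that, for all $\mu$ as above and all $\ep>0$,
\[
\Phi(\mu,\ep)\geq c\sqrt\ep\sum_{\Delta\text{ good},\ |\Delta|\geq\ep}|\Delta| .
\]
\end{lemma}
\begin{proof}
Only the finitely many good triangles with $|\Delta|\geq\ep$ are considered. Write $\nu=\nu^\mu$ and $\cG_n=\sigma(\nu(\Delta):\Delta\in\cT_n)$. Given the number and the masses of the Poisson points in a triangle, their positions are independent with law proportional to $\mu$. So for $g$ supported in $\Delta\in\cT_n$,
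\begin{equation}\label{eq:cond}
\bE[\nu(g)\mid\cG_n]=\nu(\Delta)\,\mu(g)/\mu(\Delta),
\end{equation}
with $0/0=0$.

\emph{Step 1: a function correlated with the noise.} Let $\Delta\in\cT_n$ be good. The equations $\mu(\psi)=0$ and $b(\psi)=0$ are three linear conditions on $\mathcal V_\Delta$. They have a solution $\psi_\Delta=\sum a_j\psi_j$ with $\max|a_j|=1$. Let $\bar\psi$ equal the $\mu$-average of $\psi_\Delta$ on each child, and set
\[
Z_\Delta:=\nu(\bar\psi)=\bE[\nu(\psi_\Delta)\mid\cG_{n+1}].
\]
Apply the Cauchy--Schwarz inequality on a hexagon with $|a_j|=1$. By (G1), the variance of $Z_\Delta$ satisfies
\[
\sigma^2=\ep\mu(\bar\psi^2)\geq\ep\mu(\psi_j)^2/\mu(\Delta)\geq\kappa^2\ep\ell^2\mu(\Delta).
\]
The variable $Z_\Delta$ is centered compound Poisson, and its L\'evy measure has third absolute moment at most $C\ep\ell\sigma^2$. The error in the Berry--Esseen theorem is thus at most $C\ep\ell/\sigma\leq C\kappa^{-1}\Lambda^{-1/2}$. If $\Lambda$ is large, then
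\begin{equation}\label{eq:small}
\bP\big(|Z_\Delta|\leq\tfrac1{10}\kappa\ell\sqrt{\ep\mu(\Delta)}\big)\leq1/6 .
\end{equation}

\emph{Step 2: the construction.} We define $f=\sum_\Delta f_\Delta$ level by level. Let $\Delta\in\cT_n$ be good. The sum of the terms from levels less than $n$ has a constant gradient $v=v_\Delta$ on $\Delta$. Put
\[
u=1-|v|^2,\qquad\lambda=\lambda_\Delta=\tfrac1{20}\kappa\sqrt{|\Delta|/\mu(\Delta)}\leq\tfrac1{20}.
\]
\begin{itemize}
\item If $|v|\leq1/2$, call $\Delta$ \emph{active}, and set $f_\Delta=\lambda\sgn(Z_\Delta)\psi_\Delta$.
\item If $|v|>1/2$, set $f_\Delta=-\lambda ug$. Here $g$ is the first of $\pm g_1,\pm g_2$ with $v\cdot b(g)\geq\kappa|v|\sqrt{\mu(\Delta)|\Delta|}$.
\end{itemize}
By induction, $v_\Delta$ is $\cG_n$-measurable.

Suppose that $|v|<1$. In both cases $q=\nabla f_\Delta$ satisfies $|q|\leq u/8$. We have $1-|v+q|^2=u(1-x)$, where $x=(2v\cdot q+|q|^2)/u$ and $|x|\leq3|q|/u\leq3/8$. So all gradients stay in the open unit disc, and $\Lip f\leq1$. Also $|f|\leq\sum_n6^{-n}\leq1$.

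\emph{Step 3: a third of the area is active.} Let $V(v)=-\log(1-|v|^2)$. Since $-\log(1-x)\leq x+x^2$ for $|x|\leq1/2$,
\[
\int_\Delta\big(V(v+q)-V(v)\big)\,d\mu\leq\frac{2\,v\cdot b(f_\Delta)}{u}+\frac{10}{u^2}\int_\Delta|q|^2d\mu .
\]
If $\Delta$ is active, then $b(f_\Delta)=0$ and $u\geq3/4$. The right side is then at most $18\lambda^2\mu(\Delta)\leq\kappa^2|\Delta|/20$. If $\Delta$ is not active, the right side is at most
\[
-\lambda\kappa\sqrt{\mu(\Delta)|\Delta|}+10\lambda^2\mu(\Delta)=-\kappa^2|\Delta|/40 .
\]
The left sides add up to $\int V(\nabla f)\,d\mu\geq0$. Hence, for every realization of the noise,
\begin{equation}\label{eq:third}
\sum_{\Delta\text{ active}}|\Delta|\geq\frac13\sum_{\Delta\text{ good}}|\Delta| .
\end{equation}

\emph{Step 4: the mean of $\nu(f)$.} The choice between the two cases is $\cG_n$-measurable, as are $u$ and $g$. Since $\mu(g)=0$, \eqref{eq:cond} shows that the second case contributes nothing to $\bE\nu(f_\Delta)$. Conditioning on $\cG_{n+1}$ and using \eqref{eq:small}, we get
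\[
\bE\nu(f_\Delta)=\lambda_\Delta\bE\big[|Z_\Delta|;\Delta\text{ active}\big]\geq\frac{\kappa^2}{200}\,\ell\sqrt{\ep|\Delta|}\,\Big(\bP(\Delta\text{ active})-\frac16\Big).
\]
The ratio $\ell/\sqrt{|\Delta|}$ is the same for all triangles. Sum over $\Delta$, and use \eqref{eq:third} and $\Phi(\mu,\ep)\geq\bE\nu(f)$.
\end{proof}

\subsubsection{Lower bounds in the plane}
For fixed $t>0$ the mean measure of $X_t$ has a density, so almost surely $X_t$ charges no edge. We now show that it has many good triangles.

\begin{lemma}\label{le:good}
Let $d=2$. There are universal constants $\kappa,c>0$ such that for all $\Lambda\geq1$ and $t>0$, almost surely,
\[
\liminf_{N\to\infty}\frac1{\log N}\sum_{n\leq N}\ \sum_{\Delta\in\cT_n\text{ good for }X_t}|\Delta|\geq cX_t(1).
\]
\end{lemma}
\begin{proof}
Let $n$ be large, $\ell=6^{-n}$ and $s=\ell^2$. For $\Delta\in\cT_n$ put $m_\Delta=X_{t-s}(\Delta)$. We introduce three properties of triangles which together imply goodness.

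\emph{Step 1: dense triangles.} Call $\Delta$ \emph{dense} if $m_\Delta\geq n^{0.9}|\Delta|$. For $u<t$ let
\[
Q_u=\iint p_{2(t-u)}(x-y)X_u(dx)X_u(dy)=\int(p_{t-u}*X_u)(z)^2\,dz .
\]
For each $z$, $(p_{t-u}*X_u)(z)$ is a martingale on $[0,t)$. It\^o's formula and stochastic Fubini give
\[
Q_u=Q_0+\int_0^u\frac{X_v(1)\,dv}{4\pi(t-v)}+2\int_0^u\!\!\int(p_{2(t-v)}*X_v)(x)\,M(dv,dx).
\]
By Lemma \ref{le:known} \ref{k:density}, $\sup_x(p_{2(t-v)}*X_v)(x)=O((t-v)^{-1/4})$ almost surely. So the stochastic integral has finite quadratic variation on $[0,t)$, and converges as $u\uparrow t$. It follows that
\[
\sum_{\Delta\in\cT_n}m_\Delta^2/|\Delta|\leq CQ_{t-s}\leq\big(CX_t(1)+o(1)\big)n .
\]
By \eqref{eq:area}, the triangles meeting $S(X_{t-s})$ have total area $O(1/n)$. Those that are not dense therefore carry $X_{t-s}$-mass $O(n^{-0.1})$. By the Cauchy--Schwarz inequality, almost surely for large $n$,
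\begin{equation}\label{eq:dense}
\sum_{\Delta\in\cT_n\text{ dense}}|\Delta|\geq cX_t(1)/n .
\end{equation}

\emph{Step 2: regular triangles.} Attach $40$ functions $\phi$ to each $\Delta$, namely the indicators of its children and the four functions $\psi_j/\ell$. Let $\langle\phi\rangle$ be the Lebesgue average of $\phi$ over $\Delta$, and put $D(\phi)=X_t(\phi)-\langle\phi\rangle m_\Delta$. Call $\Delta$ \emph{regular} if $|D(\phi)|\leq n^{0.55}|\Delta|$ for all $40$ functions.

By \eqref{eq:green}, $D(\phi)=X_0(k^\phi_t)+\int_0^t\!\int k^\phi_{t-u}(x)M(du,dx)$, where
\[
k^\phi_v=P_v\phi-\mathbf 1_{\{v\geq s\}}\langle\phi\rangle P_{v-s}\mathbf 1_\Delta .
\]
Since $0\leq\phi\leq\mathbf 1_\Delta$, we have $\sum_{\Delta,\phi}|k_v^\phi|\leq C$. For $v\geq2s$, fix $y_\Delta\in\Delta$ and compare both heat kernels with $p_v(x-y_\Delta)$. The functions $\phi$ and $\langle\phi\rangle\mathbf 1_\Delta$ have the same integral, so
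\[
|k^\phi_v(x)|\leq C\ell^3v^{-1/2}p_{4v}(x-y_\Delta).
\]
Also $p_{4v}\leq C/v$ and $\sum_\Delta p_{4v}(x-y_\Delta)\leq C\ell^{-2}$. Consequently $\sum_{\Delta,\phi}(k^\phi_v)^2\leq C\min\{1,s^2/v^2\}$ for all $v$, and
\[
\EE\sum_{\Delta,\phi}D(\phi)^2\leq CX_0(1)^2s^2/t^2+CX_0(1)s=O(s).
\]
By Chebyshev's inequality, the irregular triangles of $\cT_n$ have expected total area $O(n^{-1.1})$. Hence, almost surely,
\begin{equation}\label{eq:irreg}
\sum_n\ \sum_{\Delta\in\cT_n\text{ irregular}}|\Delta|<\infty .
\end{equation}

\emph{Step 3: nondegenerate triangles.} With $\mu=X_t$, put $b_j=b(\psi_j)-b(\psi_3)$ for $j=1,2$. For a constant $\kappa_0>0$ to be chosen, call $\Delta$ \emph{nondegenerate} if both $\operatorname{dist}(b_1,\R b_2)$ and $\operatorname{dist}(b_2,\R b_1)$ exceed $\kappa_0\sqrt{m_\Delta|\Delta|}$.

We first claim that there are universal $\delta,c>0$ such that, for every $x\in\Delta$ and every child $\Delta'$ of $\Delta$,
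\begin{equation}\label{eq:inside}
\N_x\big(S(X_s)\subset\operatorname{int}\Delta',\ \delta s\leq X_s(1)\leq2\delta s\big)\geq c/s .
\end{equation}
By scaling take $s=1$, and let $B$ be the ball concentric with $\Delta'$ having half its inradius. Choose $\rho$ with $\N_0(R\leq\rho,\ 1\leq X_1(1)\leq2)>0$. Then choose $\delta<1/2$ so that $\rho\sqrt\delta$ is less than the radius of $B$. The event that $X_1$ consists of a single cluster of age $\delta$, rooted in $B$, has measure
\[
\N_x\big[2\delta^{-1}X_{1-\delta}(B)\,e^{-2X_{1-\delta}(1)/\delta}\big]=c_\delta\,P_{1-\delta}\mathbf 1_B(x)\geq c .
\]
The equality holds because the total mass is independent of the spine under the spine law. Given this event, the cluster has radius at most $\rho\sqrt\delta$ and mass in $[\delta,2\delta]$ with a fixed positive probability. This proves \eqref{eq:inside}.

Call a cluster of age $s$ in $X_t$ \emph{confined} if its mass is in $[\delta s,2\delta s]$ and its support lies in the interior of some $\Delta'\in\cT_{n+1}$. Let $Y_{\Delta'}$ be the total mass of the confined clusters in $\Delta'$. Let $\mathcal H_n$ be generated by $\cF_{t-s}$ and the clusters that are not confined.

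Given $\mathcal H_n$, the variables $Y_{\Delta'}$ are independent and compound Poisson, and the differences $X_t(\Delta')-Y_{\Delta'}$ are known. If $\Delta'$ is a child of $\Delta$, then the rate of $Y_{\Delta'}$ is at least $cm_\Delta/s$ by \eqref{eq:inside}, and its variance is at least $cm_\Delta s$. For dense $\Delta$, the Berry--Esseen theorem gives
\begin{equation}\label{eq:anti}
\sup_{y\in\R}\PP\big(|Y_{\Delta'}-y|\leq2\kappa_0\sqrt{m_\Delta|\Delta|}\ \big|\ \mathcal H_n\big)\leq C\kappa_0+Cn^{-0.45}.
\end{equation}

Condition also on all $Y_{\Delta'}$ outside the first hexagon. This fixes $b_2$ and $b(\psi_3)$. Choose a unit vector $e\perp b_2$, and a child $\Delta'$ in the first hexagon on which $|e\cdot\nabla\psi_1|\geq1/2$. Then $e\cdot b_1$ is an affine function of $Y_{\Delta'}$, with slope at least $1/2$ in absolute value. Since $\operatorname{dist}(b_1,\R b_2)\geq|e\cdot b_1|$, \eqref{eq:anti} bounds the probability that this distance is too small. The other distance is treated in the same way.

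We can thus fix a universal $\kappa_0$ such that, for large $n$, each dense triangle is nondegenerate with probability at least $1/2$ given $\mathcal H_n$. These events are conditionally independent for different $\Delta\in\cT_n$. If there are at least $n$ dense triangles, Hoeffding's inequality shows that a third of them are nondegenerate, except with conditional probability at most $e^{-n/18}$. By \eqref{eq:dense} and the Borel--Cantelli lemma, almost surely for large $n$,
\begin{equation}\label{eq:nondeg}
\sum_{\Delta\in\cT_n\text{ dense, nondegenerate}}|\Delta|\geq cX_t(1)/n .
\end{equation}

\emph{Step 4: conclusion.} Let $\Delta\in\cT_n$ be dense, regular and nondegenerate. For a universal $c_1>0$,
\[
X_t(\Delta)=m_\Delta\big(1+O(n^{-0.35})\big),\qquad X_t(\psi_j)=c_1\ell\,m_\Delta\big(1+O(n^{-0.35})\big).
\]
So (G1) holds for large $n$ if $\kappa\leq c_1/2$.

For $j=1,2$ put $\alpha_j=X_t(\psi_j)/X_t(\psi_3)$ and $g_j=(\psi_j-\alpha_j\psi_3)/2$. Then $X_t(g_j)=0$ and $|\nabla g_j|\leq1$. The six gradients of $\psi_3$ sum to zero, so regularity gives $|b(\psi_3)|\leq6n^{0.55}|\Delta|$. Therefore
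\[
|2b(g_j)-b_j|=|1-\alpha_j|\,|b(\psi_3)|=O(n^{0.2}|\Delta|)=o\big(\sqrt{m_\Delta|\Delta|}\big).
\]
The basis dual to $(b_1,b_2)$ consists of vectors of lengths $1/\operatorname{dist}(b_1,\R b_2)$ and $1/\operatorname{dist}(b_2,\R b_1)$. Expanding a unit vector $e$ in this basis gives $\max_j|e\cdot b_j|\geq\frac12\kappa_0\sqrt{m_\Delta|\Delta|}$. So (G2) holds for large $n$ if $\kappa\leq\kappa_0/5$. The lemma now follows from \eqref{eq:nondeg} and \eqref{eq:irreg}.
\end{proof}

The last level $N$ whose triangles have area at least $\ep$ satisfies $\log N\sim\log\log(1/\ep)$. Lemmas \ref{le:lip} and \ref{le:good} thus give the following bound.

\begin{proposition}\label{pr:lower}
Let $d=2$ and $t>0$. There is a universal $c>0$ such that almost surely $\liminf_{\ep\to0+}\Phi(X_t,\ep)/h_2(\ep)\geq cX_t(1)$.
\end{proposition}

\subsection{Proofs of Theorems \ref{th:high}, \ref{th:low} and \ref{th:local}}
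\begin{proof}[Proof of Theorems \ref{th:high} and \ref{th:low}]
Fix $\eta\in(0,1)$ and an integer $K\geq2$. Let $D_n$ be the set of pairs $(t,k2^{-n})$ with $t\in2^{-n}\mathbb Z\cap[a/2,T+1]$ and $1\leq k\leq2K$. Apply Proposition \ref{pr:reduce} to each $(t,\ep)\in D_n$ with $y=(1+\eta)\log(1/\ep)$. The exceptional probabilities add up to $O(2^{-\eta n})$. Hence, almost surely, its conclusion holds on all of $D_n$ for large $n$, with
\[
\mathcal E=\big(\sqrt{(1+\eta)X_t(1)}+o(1)\big)h(\ep).
\]
If $d\geq3$, Proposition \ref{pr:high} gives, uniformly on $D_n$,
\begin{equation}\label{eq:grid3}
\|X_{t+\ep}-X_t\|=\big(c_dX_t(1)+o(1)\big)h_3(\ep).
\end{equation}
If $d\leq2$, Proposition \ref{pr:upper} gives, uniformly on $D_n$,
\begin{equation}\label{eq:grid2}
\|X_{t+\ep}-X_t\|\leq\big(\sqrt{(1+\eta)X_t(1)}+o(1)\big)h(\ep).
\end{equation}
In both cases the upper bound also holds for $\sup_{u\leq\ep}\|X_{t+u}-X_t\|$.

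Now let $t\in[a,T]$ be arbitrary and $\ep$ small. Choose $n$ with $K\leq2^n\ep<2K$. Let $t_0$ and $t_1$ be the last points of $2^{-n}\mathbb Z$ not exceeding $t$ and $t+\ep$. Then $(t_0,t_1-t_0)\in D_n$ and $|t_1-t_0-\ep|\leq\ep/K$. By the maximal bound with $k=1$, the sum $\|X_t-X_{t_0}\|+\|X_{t+\ep}-X_{t_1}\|$ is at most $C(1+m_*)K^{-1/2}$ times $h_3(\ep)$ or $h(\ep)$, according to the dimension. Let $K\to\infty$ and $\eta\to0$. Then \eqref{eq:grid3} proves Theorem \ref{th:high}, and \eqref{eq:grid2} proves the upper bound in Theorem \ref{th:low}.

For the lower bound in Theorem \ref{th:low}, use $\|X_{t+\ep}-X_t\|\geq|X_{t+\ep}(1)-X_t(1)|$. If $0<m<\max_{[a,T]}X_t(1)$, there is a subinterval of $[a,T]$ on which the clock in \eqref{eq:mass} runs at rate at least $m$. L\'evy's modulus for $\beta$ holds on all rational intervals simultaneously. It shows that the upper limit is at least $\sqrt m$.
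\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
(I) For $\eta>0$, apply Proposition \ref{pr:reduce} with $\ep_n=(1+\eta)^{-n}$ and $y=(1+\eta)\log\log(1/\ep_n)$. The exceptional probabilities are summable, and $\Phi(X_t,\ep_n)=O(\sqrt{\ep_n})$ by Proposition \ref{pr:upper}. So the upper limit is at most $(1+\eta)\sqrt{X_t(1)}$. The lower bound follows from the Markov property at $t$, \eqref{eq:mass} and the law of the iterated logarithm.

(II) Apply Proposition \ref{pr:reduce} with $\ep=k2^{-n}$ for $n^2\leq k\leq3n^2$, and with $y=4\log n$. The exceptional probabilities are summable, and $\mathcal E=O(h_1(\ep))=o(h_2(\ep))$. Propositions \ref{pr:upper} and \ref{pr:lower} give the result along these values of $\ep$. Every small $\ep$ lies in some interval $[n^22^{-n},3n^22^{-n}]$, and hence within $2^{-n}$ of one of these values. By Theorem \ref{th:low}, the resulting error is $O(h(2^{-n}))=o(\sqrt\ep)$.
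\end{proof}

\subsection{Applications to the Wasserstein distance and optimal matching}
For $\rho>0$ let $X^\rho_t=\rho^{-2}X_{\rho^2t}(\rho\,\cdot)$. Then
\begin{align*}
\|X_{t+\ep}-X_t\|_\rho&=\rho^3\big\|X^\rho_{(t+\ep)/\rho^2}-X^\rho_{t/\rho^2}\big\|,\\
\Phi_\rho(X_t,\ep)&=\rho^3\Phi\big(X^\rho_{t/\rho^2},\ep/\rho^2\big).
\end{align*}
Also $X^\rho_{t/\rho^2}(1)=\rho^{-2}X_t(1)$, and $h_i(\ep/\rho^2)\sim h_i(\ep)/\rho$ for $i=2,3$. So Theorem \ref{th:high} and Propositions \ref{pr:high}, \ref{pr:upper} and \ref{pr:lower} transfer to $\|\cdot\|_\rho$ and $\Phi_\rho$ with the same constants, simultaneously for all integers $\rho\geq1$. By Lemmas \ref{le:ucover} and \ref{le:known} \ref{k:modulus}, there is a random integer $\rho$ such that $S(X_t)\subset B(0,\rho)$ for all $t\in[a,T+1]$.

\begin{proof}[Proof of Corollary \ref{co:wass}]
With this $\rho$, we have $W_1(\hat X_{t+\ep},\hat X_t)=\|\hat X_{t+\ep}-\hat X_t\|_\rho$. This differs from $\|X_{t+\ep}-X_t\|_\rho/X_t(1)$ by at most $\rho|X_{t+\ep}(1)-X_t(1)|/X_t(1)$. By \eqref{eq:mass}, the difference is $O(h(\ep))=o(h_3(\ep))$, uniformly on compact subsets of $(0,\zeta)$. Now apply Theorem \ref{th:high}.
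\end{proof}

\begin{proof}[Proof of Corollary \ref{co:match}]
Take $\pi=\delta_1$ and $\ep=X_t(1)/n$. Then
\[
\nu^{X_t}/X_t(1)=n^{-1}\sum_{i\leq N}\delta_{x_i}-\hat X_t,
\]
where the $x_i$ are independent with law $\hat X_t$, and $N$ is an independent Poisson variable of mean $n$. Replacing $N$ by $n$ changes the norm $\|\cdot\|_\rho$ by at most $\rho|N-n|/n$. Hence
\[
\big|\omega_n-\Phi_\rho(X_t,\ep)/X_t(1)\big|\leq\rho/\sqrt n .
\]
Part (II) follows from Propositions \ref{pr:upper} and \ref{pr:lower}.

For part (I), apply Proposition \ref{pr:high} to $D_j=\{(t,k2^{-j}):j^2\leq k\leq3j^2\}$. Since $\Phi(X_t,\ep)/\ep$ is monotone in $\ep$, the convergence $\Phi(X_t,\ep)/h_3(\ep)\to c_dX_t(1)$ extends to all $\ep\to0+$. By scaling the same holds for $\Phi_\rho$, and we substitute $\ep=X_t(1)/n$.
\end{proof}

\end{document}
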